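\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{{\rm Id}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\ee}{{\mathbb E}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\sta}{{\mathrm P(\cc^d)}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ninv}{{\nu_{inv}}}
\newcommand{\pt}[1]{^{\otimes #1}}

\begin{document}
\title[A short proof of the limit theorems]{A short proof of the limit theorems for Quantum Trajectories}
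\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benoist, Fatras and Pellegrini proved a Law of Large Numbers, a Functional Central Limit Theorem, a Law of Iterated Logarithm and a Moderate Deviation Principle for quantum trajectories under purification and irreducibility assumptions. We give a short proof of these four theorems from the same assumptions, using no earlier result on quantum trajectories or quantum channels. The Markov operator preserves the finite dimensional space of quadratic functions. Modulo this space, purification and the arithmetic--geometric mean inequality solve the Poisson equation by a geometrically convergent series. Inside it, irreducibility and the rank theorem solve it. Uniqueness of the invariant measure is a by-product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a quantum system is monitored through a sequence of independent identical probes, its state conditioned on the measurement record is a Markov chain, called a quantum trajectory. Such chains are a standard model in quantum optics \cite{WM}. The usual ergodic criteria do not cover them: they need not be $\varphi$-irreducible, and they need not contract distances on average \cite[Section~8]{BFP}.

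Their long time behaviour was first studied by K\"ummerer and Maassen, who proved a pathwise ergodic theorem for affine functions of the state \cite{KM} and identified the purification condition \cite{MK}. Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP} showed that purification and irreducibility give a unique invariant measure and, after averaging over a period, geometric convergence in Wasserstein distance. Building on this, Benoist, Fatras and Pellegrini \cite{BFP} studied the empirical sums
$$S_n(g)=\sum_{k=0}^{n-1}g(\hat x_k)$$
of a quantum trajectory $(\hat x_n)$. They obtained a Law of Large Numbers (LLN) for continuous $g$. For H\"older continuous $g$ they obtained a Functional Central Limit Theorem (FCLT), a Law of Iterated Logarithm (LIL) and a Moderate Deviation Principle (MDP).

A second approach is due to Benoist, Hautec\oe ur and Pellegrini \cite{BHP}. It uses quasi-compactness on H\"older spaces, a description of the peripheral spectrum and analytic perturbation theory. It gives the central limit theorem together with Berry--Esseen bounds and a restricted large deviation principle, two refinements that we do not address. More recently, classical Markov chain methods have been applied in settings where $\varphi$-irreducibility or a Doeblin minorization does hold \cite{BLV,HP}.

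In this article we prove the four theorems of \cite{BFP}, at full strength, directly from the assumptions.

\bigskip
The setting is that of \cite{BFP}. Let $\sta$ be the projective space of $\cc^d$, with $d\geq2$ since the case $d=1$ is trivial. The class of a vector $x\neq0$ is written $\hat x$. When $\hat x$ is given, $x$ stands for a unit representative. For a matrix $v$ with $vx\neq0$, the class of $vx$ is written $v\cdot\hat x$. Let $\mu$ be a Borel measure on $M_d(\cc)$, possibly infinite, such that
\begin{equation}\label{eq:stoch}
\int\|v\|^2\dd\mu(v)<\infty\qquad\text{and}\qquad\int v^*v\dd\mu(v)=\id.
\end{equation}
The quantum trajectory $(\hat x_n)$ is the Markov chain on $\sta$ with transition operator
\begin{equation}\label{eq:Pi}
\Pi f(\hat x)=\int f(v\cdot\hat x)\,\|vx\|^2\dd\mu(v),
\end{equation}
the integrand being $0$ when $vx=0$. The two assumptions, \textbf{(Pur)} and \textbf{(Erg)}, are stated in Section~\ref{sec:notation}.

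All four theorems come from a continuous solution $\tilde g$ of the Poisson equation
$$(\id-\Pi)\tilde g=g-\text{constant}.$$
The simplification lies in the way this equation is solved in Section~\ref{sec:poisson}. The operator $\Pi$ preserves the space of \emph{quadratic functions}
$$\cQ=\{\hat x\mapsto\langle x,Hx\rangle\ :\ H\in M_d(\cc),\ H=H^*\}.$$
First, \textbf{(Pur)} excludes the equality case in the arithmetic--geometric mean inequality for the area of a parallelogram. So areas contract, and $\Pi^ng$ is exponentially close to $\cQ$. Summing the errors solves the equation modulo $\cQ$. Second, \textbf{(Erg)} and the rank theorem solve the equation left over in $\cQ$. We never need $\Pi^ng$ to converge, so periodicity plays no role, and we need not know beforehand that the invariant measure is unique.

The LLN, the FCLT and the LIL are then read off from their martingale versions in Sections~\ref{sec:LLN}, \ref{sec:CLT} and~\ref{sec:LIL}. In Section~\ref{sec:MDP}, a second use of the Poisson equation reduces the MDP to a Taylor expansion. Section~\ref{sec:KS} illustrates the argument on an example.

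\medskip
For comparison, the proof in \cite{BFP}, together with the part of \cite{BFPP} on which it rests, uses the following ingredients, none of which is needed here:
\begin{itemize}
\item the convergence of a matrix valued martingale to a rank one projector;
\item the Perron--Frobenius theory of quantum channels and their periods;
\item the convergence theorem in Wasserstein distance;
\item the ergodicity of the measurement record, Birkhoff's theorem and a continuity argument for harmonic functions;
\item a moderate deviation theorem for martingales.
\end{itemize}
The spectral theory of \cite{BHP} is not needed either. Beyond basic analysis, we quote only the classical limit theorems for martingales with bounded increments and the G\"artner--Ellis theorem, on which \cite{BFP} also relies.

\medskip
Several ideas are borrowed. Exterior squares are a classical tool for products of random matrices \cite{BL}. Their exponential decay under \textbf{(Pur)}, and its use to compare $\hat x_n$ with an estimator depending only on the record, are due to \cite[Section~3]{BFPP}. Lemmas~\ref{lem:area} and~\ref{lem:approx} are versions of these two facts with elementary proofs. The argument closest to that of Lemma~\ref{lem:area} is due to Bompais, Amini, Garrahan and Gu\c t\u a \cite{BAGG}. For finitely many outcomes, they derive exponential purification from equality cases of elementary inequalities and interpret the rate as a contraction of areas. They optimize over the non compact set of mixed states, which calls for a separate analysis near pure states. Treating one plane at a time avoids this.

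The Poisson equation inside $\cQ$ is the one used for measurement records in \cite{AGS,GGG}. The passage from the Poisson equation to martingales goes back to \cite{GL}, and Sections~\ref{sec:CLT} and~\ref{sec:LIL} follow \cite{BFP}. The route to the LLN taken here is pointed out in the introduction of \cite{BFP}; once uniqueness of the invariant measure is known, the LLN is also a case of Breiman's theorem \cite{Bre}. Section~\ref{sec:MDP} is an instance of the perturbed test function method, see \cite{FK}.

\section{Notations and preliminaries}\label{sec:notation}

\subsection{Quantum trajectories and assumptions}
We write $\pp_\nu$ and $\ee_\nu$ for the law of the chain and its expectation when $\hat x_0$ has law $\nu$, and $\ee_\nu(f)=\int f\dd\nu$ for a function $f$ on $\sta$. The natural filtration of the chain is $(\mathcal F_n)$. We set $\osc(f)=\sup f-\inf f$. Functions are real valued.\footnote{The Poisson equation and the LLN extend to complex functions by linearity. The other three theorems are written for $g:\sta\to\cc$ in \cite{BFP}, but their conclusions presuppose that $g$ is real.}

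For $x,y\in\cc^d$, the exterior product has norm
$$\|x\wedge y\|=\big(\|x\|^2\|y\|^2-|\langle x,y\rangle|^2\big)^{1/2}.$$
The space $\sta$ is compact for the metric of \cite{BFP}, which for any non zero representatives is
$$\dist(\hat x,\hat y)=\frac{\|x\wedge y\|}{\|x\|\,\|y\|}.$$
A function $g$ is H\"older continuous if $|g(\hat x)-g(\hat y)|\leq C_g\dist(\hat x,\hat y)^\alpha$ for some $C_g<\infty$ and $\alpha\in(0,1]$. As on any compact metric space, such functions are uniformly dense among continuous functions.

The mass of $\mu$ at the zero matrix plays no role and we discard it. Then $\mu$ is $\sigma$-finite by \eqref{eq:stoch}. Let $W_n=v_n\cdots v_1$, with $W_0=\id$ and $\mu\pt0$ a unit mass. Iterating \eqref{eq:stoch} and \eqref{eq:Pi} gives
\begin{equation}\label{eq:iterate}
\int W_n^*W_n\dd\mu\pt n=\id,\qquad \Pi^nf(\hat x)=\int f(W_n\cdot\hat x)\,\|W_nx\|^2\dd\mu\pt n.
\end{equation}
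In particular $\|W_n\|^2$ is integrable.

If $f$ is continuous, the integrand in \eqref{eq:Pi} is continuous in $\hat x$ and bounded by $\|f\|_\infty\|v\|^2$, so $\Pi f$ is continuous. Hence an invariant probability measure exists: any weak limit point of $\frac1n\sum_{k<n}\nu\Pi^k$ is one.

Call a subspace $F\subset\cc^d$ \emph{invariant} if $vF\subset F$ for every $v\in\supp\mu$. The following assumptions of \cite{BFP} are in force throughout.

\medskip
\noindent\textbf{(Pur)} No orthogonal projector $\pi$ of rank at least two satisfies $\pi W_n^*W_n\pi\in\cc\pi$, $\mu\pt n$-almost everywhere, for all $n\geq1$.

\smallskip
\noindent\textbf{(Erg)} Exactly one non zero invariant subspace, denoted $E$, is minimal for inclusion.
\medskip

Since the dimension is finite, \textbf{(Erg)} implies that every non zero invariant subspace contains $E$.

\subsection{Two classical theorems}
\begin{thm}\label{thm:mart}
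Let $(M_n)$ be a real $(\mathcal F_n)$-martingale with $M_0=0$ and increments bounded by a constant.
\begin{enumerate}[label=(\alph*)]
\item Almost surely, $M_n/n\to0$.
\end{enumerate}
Let $\langle M\rangle_n=\sum_{k=1}^n\ee[(M_k-M_{k-1})^2|\mathcal F_{k-1}]$, and suppose in addition that $\langle M\rangle_n/n$ converges almost surely to a constant $\gamma^2>0$.
\begin{enumerate}[label=(\alph*),start=2]
\item Let $m_n$ be the piecewise linear function on $[0,1]$ interpolating the values $m_n(k/n)=M_k$. Then $m_n/\sqrt{n\gamma^2}$ converges in law in $C([0,1])$ to a standard Brownian motion.
\item Almost surely, $\limsup_n\pm M_n/\sqrt{2n\gamma^2\log\log n}=1$, for both signs.
\end{enumerate}
\end{thm}
See \cite[Theorem~2.18]{HH} for (a), \cite[Chapter~4]{HH} or \cite[Theorem~D.6.4]{MT} for (b), and \cite{Sto} for (c). The Lindeberg and growth conditions of these references hold automatically for bounded increments.

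The second result is the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ}, with a general speed.

\begin{thm}\label{thm:GE}
Let $b_n\to\infty$ and let $Y_n$ be real random variables such that $b_n^{-1}\log\ee(e^{b_nzY_n})\to\Lambda(z)$ for all $z\in\rr$, where $\Lambda$ is finite and differentiable on $\rr$. Set $J(y)=\sup_z(yz-\Lambda(z))$. Then for every Borel set $B\subset\rr$, with interior $B^\circ$ and closure $\bar B$,
$$-\inf_{B^\circ}J\leq\liminf_n\frac{\log\pp(Y_n\in B)}{b_n}\leq\limsup_n\frac{\log\pp(Y_n\in B)}{b_n}\leq-\inf_{\bar B}J.$$
\end{thm}

\section{Poisson equation and martingale approximation}\label{sec:poisson}

This section contains the core of the proof. Its aim is the following statement.

\begin{prop}\label{prop:poisson}
The operator $\Pi$ has a unique invariant probability measure $\ninv$. For every H\"older continuous $g$ there is a continuous $\tilde g$ such that
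\begin{equation}\label{eq:poisson}
\tilde g-\Pi\tilde g=g-\ee_\ninv(g).
\end{equation}
\end{prop}

\subsection{Quadratic functions}
The real vector space $\cQ$ has finite dimension and contains the constant function $\one$. It is preserved by $\Pi$, because for $q(\hat x)=\langle x,Hx\rangle$ we have
$$\Pi q(\hat x)=\int\langle vx,Hvx\rangle\dd\mu(v)=\Big\langle x,\Big(\int v^*Hv\dd\mu(v)\Big)x\Big\rangle.$$
The next lemma is the only place where \textbf{(Erg)} is used.

\begin{lem}\label{lem:quad}
We have $\cQ=\rr\one\oplus(\id-\Pi)\cQ$.
\end{lem}
\begin{proof}
Suppose $q(\hat x)=\langle x,Hx\rangle$ satisfies $\Pi q=q$. Let $\lambda$ be the largest eigenvalue of $H$ and $F$ its eigenspace. For a unit vector $x\in F$,
$$0=\lambda-\Pi q(\hat x)=\int\langle vx,(\lambda\id-H)vx\rangle\dd\mu(v).$$
The integrand is non negative and continuous in $v$, so it vanishes on $\supp\mu$. Thus $F$ is invariant and contains $E$. The same argument for $-q$ shows that the eigenspace of the smallest eigenvalue contains $E$. The two eigenvalues are therefore equal, and $q$ is constant.

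By the rank theorem, $(\id-\Pi)\cQ$ has codimension one in $\cQ$. It does not contain $\one$, since for any $q\in\cQ$ we have $q-\Pi q\leq0$ at a point where $q$ is minimal.
\end{proof}

\subsection{Contraction modulo quadratic functions}
For $x,y\in\cc^d$ and $n\geq0$, let
$$A_n(x,y)=\int\|W_nx\wedge W_ny\|\dd\mu\pt n.$$
This function is continuous by dominated convergence. The next lemma is the only place where \textbf{(Pur)} is used.

\begin{lem}\label{lem:area}
There are $N\geq1$ and $\theta\in(0,1)$ such that, for all $n\geq0$ and $x,y\in\cc^d$,
$$A_n(x,y)\leq\theta^{\lfloor n/N\rfloor}\|x\wedge y\|.$$
\end{lem}
\begin{proof}
Let $K$ be the compact set of orthonormal pairs and $\theta_n=\max_KA_n$. A change of basis in the plane spanned by $x$ and $y$ multiplies $A_n(x,y)$ and $\|x\wedge y\|$ by the same factor, the modulus of its determinant. Both vanish if $x$ and $y$ are collinear. Hence $A_n(x,y)\leq\theta_n\|x\wedge y\|$ for all $x,y$, and by Tonelli's theorem
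\begin{equation}\label{eq:submult}
A_{k+n}(x,y)=\int A_n(W_kx,W_ky)\dd\mu\pt k\leq\theta_nA_k(x,y).
\end{equation}

For $(x,y)\in K$,
\begin{equation}\label{eq:amgm}
\|W_nx\wedge W_ny\|\leq\|W_nx\|\,\|W_ny\|\leq\tfrac12\big(\|W_nx\|^2+\|W_ny\|^2\big),
\end{equation}
and the right hand side has integral $1$ by \eqref{eq:iterate}. So $\theta_n\leq1$, and $A_n$ is non increasing in $n$ by \eqref{eq:submult}. The compact sets $K_n=\{(x,y)\in K:A_n(x,y)=1\}$ are therefore nested.

If $(x,y)\in K_n$, both inequalities in \eqref{eq:amgm} are equalities almost everywhere. Then $W_nx$ and $W_ny$ are orthogonal and have the same norm. In other words $\pi W_n^*W_n\pi=\|W_nx\|^2\pi$ almost everywhere, where $\pi$ is the orthogonal projector onto the plane spanned by $x$ and $y$. So \textbf{(Pur)} gives $\bigcap_{n\geq1}K_n=\emptyset$. By compactness some $K_N$ is empty, that is, $\theta_N<1$. Choose $\theta\in(\theta_N,1)$ and iterate \eqref{eq:submult}.
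\end{proof}

Small areas force $W_nx$ to be nearly parallel to the longest column of $W_n$, and this column does not depend on $x$. After substituting it for $W_nx$ in the argument of $g$, the only remaining dependence on $x$ in $\Pi^ng(\hat x)$ is the quadratic weight $\|W_nx\|^2$.

\begin{lem}\label{lem:approx}
Let $g$ be H\"older continuous, with exponent $\alpha$ and constant $C_g$. For every $n\geq0$ there is $q_n\in\cQ$ such that
$$\|\Pi^ng-q_n\|_\infty\leq C_g\big(d^{3/2}\,\theta^{\lfloor n/N\rfloor}\big)^\alpha.$$
\end{lem}
\begin{proof}
Let $(e_j)$ be the canonical basis of $\cc^d$, and let $y_n$ be the first of the columns $W_ne_1,\dots,W_ne_d$ having maximal norm. It is a measurable function of $W_n$, and $\|W_n\|\leq\sqrt d\,\|y_n\|$. Define $q_n\in\cQ$ by
$$q_n(\hat x)=\int g(\hat y_n)\,\|W_nx\|^2\dd\mu\pt n=\Big\langle x,\Big(\int g(\hat y_n)\,W_n^*W_n\dd\mu\pt n\Big)x\Big\rangle,$$
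where the integrals are over $\{W_n\neq0\}$. For a unit vector $x$ with $W_nx\neq0$,
$$\dist(W_n\cdot\hat x,\hat y_n)\,\|W_nx\|^2=\frac{\|W_nx\|}{\|y_n\|}\,\|W_nx\wedge y_n\|\leq\sqrt d\,\sum_{j=1}^d\|W_nx\wedge W_ne_j\|.$$
Jensen's inequality for the probability measure $\|W_nx\|^2\dd\mu\pt n$ now gives
$$|\Pi^ng(\hat x)-q_n(\hat x)|\leq C_g\int\dist(W_n\cdot\hat x,\hat y_n)^\alpha\,\|W_nx\|^2\dd\mu\pt n\leq C_g\Big(\sqrt d\,\sum_{j=1}^dA_n(x,e_j)\Big)^\alpha.$$
Lemma~\ref{lem:area} concludes, since $\|x\wedge e_j\|\leq1$.
\end{proof}

\subsection{Solution of the Poisson equation}
\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
Let $g$ be H\"older continuous and put $r_n=\Pi^ng-q_n$. By Lemma~\ref{lem:approx}, the series $u=\sum_{n\geq0}r_n$ converges uniformly. So $u$ is continuous and
$$g-(u-\Pi u)=(g-r_0)+\sum_{n\geq0}(\Pi r_n-r_{n+1})=q_0+\sum_{n\geq0}(q_{n+1}-\Pi q_n),$$
with uniform convergence. Every term on the right lies in $\cQ$, which is finite dimensional and hence closed. The sum therefore lies in $\cQ$, and by Lemma~\ref{lem:quad} it equals $c+q-\Pi q$ for some $c\in\rr$ and $q\in\cQ$. The continuous function $\tilde g=u+q$ satisfies
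$$\tilde g-\Pi\tilde g=g-c.$$
Integrating shows that $\ee_\nu(g)=c$ for every invariant probability measure $\nu$. Any two such measures thus agree on H\"older continuous functions, and are equal by density. Existence was noted in Section~\ref{sec:notation}.
\end{proof}

\subsection{Martingale approximation}
Given $g$ and $\tilde g$ as in Proposition~\ref{prop:poisson}, set
$$M_n=\sum_{k=1}^n\big(\tilde g(\hat x_k)-\Pi\tilde g(\hat x_{k-1})\big).$$
Under every $\pp_\nu$ this is a martingale with increments bounded by $\osc(\tilde g)$. Summing \eqref{eq:poisson} along the trajectory gives
\begin{equation}\label{eq:martapprox}
|S_n(g)-n\ee_\ninv(g)-M_n|=|\tilde g(\hat x_0)-\tilde g(\hat x_n)|\leq\osc(\tilde g).
\end{equation}
By the Markov property,
\begin{equation}\label{eq:bracket}
\langle M\rangle_n=S_n(h),\qquad\text{where}\quad h=\Pi(\tilde g^2)-(\Pi\tilde g)^2.
\end{equation}
The function $h$ is continuous and non negative. The asymptotic variance is defined by
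$$\gamma_g^2=\ee_\ninv(h)=\ee_\ninv\big(\tilde g^2-(\Pi\tilde g)^2\big).$$

\section{Law of Large Numbers}\label{sec:LLN}

The following is \cite[Theorem~3.1]{BFP}.

\begin{thm}\label{thm:LLN}
Assume \textbf{(Pur)} and \textbf{(Erg)}. For any continuous $g$ and any initial law $\nu$,
$$\lim_{n\to\infty}\tfrac1nS_n(g)=\ee_\ninv(g),\qquad\pp_\nu\text{-a.s.}$$
\end{thm}
\begin{proof}
For H\"older continuous $g$ this follows from \eqref{eq:martapprox} and Theorem~\ref{thm:mart}(a). For continuous $g$, choose H\"older continuous functions $g_j$ with $\|g-g_j\|_\infty\leq1/j$. Almost surely the conclusion holds for all the $g_j$. On that event, $\limsup_n|\frac1nS_n(g)-\ee_\ninv(g)|\leq2/j$ for every $j$.
\end{proof}

Applied to the function $h$ of \eqref{eq:bracket}, the theorem gives, for every $\nu$,
\begin{equation}\label{eq:variance}
\tfrac1n\langle M\rangle_n\longrightarrow\gamma_g^2,\qquad\pp_\nu\text{-a.s. and in }L^1(\pp_\nu),
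\end{equation}
the second convergence holding because $h$ is bounded.

\begin{rem}
If $f$ is continuous and $\Pi f=f$, then $f(\hat x)=\ee_{\delta_{\hat x}}(\frac1nS_n(f))\to\ee_\ninv(f)$, so $f$ is constant. The continuous solution of \eqref{eq:poisson} is thus unique up to an additive constant, and $M_n$, $\osc(\tilde g)$ and $\gamma_g^2$ depend only on $g$.
\end{rem}

\section{Central Limit Theorem}\label{sec:CLT}

Let $s_n$ be the piecewise linear function on $[0,1]$ interpolating the values $s_n(k/n)=S_k(g)$, $0\leq k\leq n$. The next statement contains \cite[Theorem~5.1]{BFP}.

\begin{thm}\label{thm:CLT}
Assume \textbf{(Pur)} and \textbf{(Erg)}. Let $g$ be H\"older continuous with $\ee_\ninv(g)=0$, and let $\nu$ be any initial law.
\begin{enumerate}[label=(\arabic*)]
\item If $\gamma_g^2>0$, then under $\pp_\nu$ the process $s_n/\sqrt{n\gamma_g^2}$ converges in law in $C([0,1])$ to a standard Brownian motion.
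\item If $\gamma_g^2=0$, then $\sup_{n}\sup_{t\in[0,1]}|s_n(t)|\leq\osc(\tilde g)$ holds $\pp_\ninv$-almost surely, and
$$\lim_{n\to\infty}\ \sup_{t\in[0,1]}\Big\|\frac{s_n(t)}{\sqrt n}\Big\|_{L^2(\pp_\nu)}=0.$$
\end{enumerate}
\end{thm}
\begin{proof}
Let $m_n$ interpolate $(M_k)$ in the same way. By \eqref{eq:martapprox}, $\sup_t|s_n(t)-m_n(t)|\leq\osc(\tilde g)$. Item (1) follows from \eqref{eq:variance}, Theorem~\ref{thm:mart}(b) and Slutsky's lemma.

Suppose $\gamma_g^2=0$. By \eqref{eq:bracket} and invariance, $\ee_\ninv(M_k^2)=k\gamma_g^2=0$. So all the $M_k$ vanish $\pp_\ninv$-almost surely, which gives the first claim. For general $\nu$ and $k\leq n$, we have $\ee_\nu(M_k^2)\leq\ee_\nu\langle M\rangle_n$. Since $m_n(t)$ is a convex combination of such $M_k$,
$$\sup_t\|s_n(t)\|_{L^2(\pp_\nu)}\leq\osc(\tilde g)+\big(\ee_\nu\langle M\rangle_n\big)^{1/2},$$
and this is $o(\sqrt n)$ by \eqref{eq:variance}.
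\end{proof}

\section{Law of Iterated Logarithm}\label{sec:LIL}

The same two estimates give \cite[Theorem~6.1]{BFP}.

\begin{thm}\label{thm:LIL}
Assume \textbf{(Pur)} and \textbf{(Erg)}. Let $g$ be H\"older continuous with $\ee_\ninv(g)=0$ and $\gamma_g^2>0$. For any initial law $\nu$ and both signs,
$$\limsup_{n\to\infty}\frac{\pm S_n(g)}{\sqrt{2n\gamma_g^2\log\log n}}=1,\qquad\pp_\nu\text{-a.s.}$$
\end{thm}
\begin{proof}
By \eqref{eq:variance}, Theorem~\ref{thm:mart}(c) applies to $(M_n)$. By \eqref{eq:martapprox}, the difference $S_n(g)-M_n$ is bounded.
\end{proof}

\section{Moderate Deviation Principle}\label{sec:MDP}

In this section, suprema and infima in $\nu$ run over all initial laws. Restricting them to Dirac masses gives \cite[Theorem~7.1]{BFP}.

\begin{thm}\label{thm:MDP}
Assume \textbf{(Pur)} and \textbf{(Erg)}. Let $g$ be H\"older continuous with $\ee_\ninv(g)=0$. Let $a(n)$ satisfy $a(n)/n\to0$ and $a(n)/\sqrt n\to+\infty$, and put $b_n=a(n)^2/n$.
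\begin{enumerate}[label=(\arabic*)]
\item For every $z\in\rr$,
$$\lim_{n\to\infty}\sup_\nu\Big|\frac1{b_n}\log\ee_\nu\Big(e^{\frac{a(n)}nzS_n(g)}\Big)-\frac{z^2\gamma_g^2}2\Big|=0.$$
\item For every Borel set $B\subset\rr$,
\begin{align*}
\limsup_{n\to\infty}\frac1{b_n}\log\,\sup_\nu\pp_\nu\Big(\frac{S_n(g)}{a(n)}\in B\Big)&\leq-\inf_{\bar B}J,\\
\liminf_{n\to\infty}\frac1{b_n}\log\,\inf_\nu\pp_\nu\Big(\frac{S_n(g)}{a(n)}\in B\Big)&\geq-\inf_{B^\circ}J,
\end{align*}
where $J(y)=\sup_z(yz-\frac12\gamma_g^2z^2)$. Explicitly, $J(y)=y^2/(2\gamma_g^2)$ if $\gamma_g^2>0$. If $\gamma_g^2=0$, then $J(0)=0$ and $J(y)=+\infty$ for $y\neq0$.
\end{enumerate}
\end{thm}

The proof rests on one estimate of the Laplace transform.

\begin{lem}\label{lem:laplace}
Let $g$ be as in Theorem~\ref{thm:MDP}. For every $\varepsilon>0$ there is $\tau_0>0$ such that, for all $|\tau|\leq\tau_0$, all $n\geq1$ and all $\nu$,
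$$\Big|\log\ee_\nu\big(e^{\tau S_n(g)}\big)-\tfrac12n\tau^2\gamma_g^2\Big|\leq\varepsilon n\tau^2+1.$$
\end{lem}
\begin{proof}
Apply Proposition~\ref{prop:poisson} to a H\"older continuous function uniformly within $\varepsilon/2$ of $h$. This gives a continuous $w$ with
\begin{equation}\label{eq:corrector}
\|h-w+\Pi w-\gamma_g^2\|_\infty\leq\varepsilon.
\end{equation}
For continuous $f$, Taylor's formula for $s\mapsto\log\Pi(e^{sf})$ gives
$$\log\Pi(e^f)=\Pi f+\tfrac12\big(\Pi(f^2)-(\Pi f)^2\big)+O(\|f\|_\infty^3).$$
The implied constant is absolute, because the third derivative is a third centered moment of $f$ under some probability measure.

Let $L_\tau f=e^{\tau g}\,\Pi f$ and $f_\tau=\tau\tilde g+\frac12\tau^2w$. As $\tau\to0$ we get, uniformly on $\sta$,
$$\log\frac{L_\tau e^{f_\tau}}{e^{f_\tau}}=\tau\,(g-\tilde g+\Pi\tilde g)+\tfrac12\tau^2\,(h-w+\Pi w)+O(|\tau|^3).$$
The first term vanishes by \eqref{eq:poisson}, and the second is controlled by \eqref{eq:corrector}. So there is $\tau_0>0$ such that, for $|\tau|\leq\tau_0$, we have $\|f_\tau\|_\infty\leq\frac12$ and
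$$e^{\tau^2(\gamma_g^2/2-\varepsilon)}\,e^{f_\tau}\leq L_\tau e^{f_\tau}\leq e^{\tau^2(\gamma_g^2/2+\varepsilon)}\,e^{f_\tau}.$$
The operator $L_\tau$ is linear and preserves order, so these inequalities can be iterated. Using $e^{-1/2}\leq e^{f_\tau}\leq e^{1/2}$, we obtain
$$e^{n\tau^2(\gamma_g^2/2-\varepsilon)-1}\leq L_\tau^n\one\leq e^{n\tau^2(\gamma_g^2/2+\varepsilon)+1}.$$
Finally, $\ee_\nu(e^{\tau S_n(g)})=\int L_\tau^n\one\dd\nu$ by the Markov property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MDP}]
Take $\tau=za(n)/n$, so that $\tau\to0$ and $n\tau^2=z^2b_n$. By Lemma~\ref{lem:laplace}, the supremum in Item (1) is at most $\varepsilon z^2+1/b_n$ for large $n$. Since $b_n\to\infty$ and $\varepsilon$ is arbitrary, Item (1) follows.

For any sequence $(\nu_n)$ of initial laws, Item (1) shows that Theorem~\ref{thm:GE} applies to $Y_n=S_n(g)/a(n)$ under $\pp_{\nu_n}$, with $\Lambda(z)=\frac12\gamma_g^2z^2$. Given $B$, choose $\nu_n$ so that $\pp_{\nu_n}(Y_n\in B)^{1/b_n}$ is within $1/n$ of its supremum over initial laws. Then
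$$\limsup_n\ \sup_\nu\pp_\nu(Y_n\in B)^{1/b_n}=\limsup_n\ \pp_{\nu_n}(Y_n\in B)^{1/b_n}\leq\exp\big(-\inf_{\bar B}J\big),$$
which is the upper bound of Item (2). Choosing $\nu_n$ to approach the infimum instead gives the lower bound in the same way.
\end{proof}

\section{Keep-Switch example}\label{sec:KS}

The example of \cite[Section~8]{BFP} shows why the proof works with areas rather than distances. Let $d=2$, $0<p<\frac12$ and $\mu=\delta_{v_{\rm k}}+\delta_{v_{\rm s}}$, where
$$v_{\rm k}=\begin{pmatrix}\sqrt p&0\\0&\sqrt{1-p}\end{pmatrix},\qquad v_{\rm s}=\begin{pmatrix}0&\sqrt p\\\sqrt{1-p}&0\end{pmatrix}.$$
Assumption \textbf{(Pur)} holds because $v_{\rm k}^*v_{\rm k}$ is not scalar, and \textbf{(Erg)} holds because the two matrices have no common eigenvector.

Each matrix fixes or exchanges $\hat e_1$ and $\hat e_2$. So $\dist(W_n\cdot\hat e_1,W_n\cdot\hat e_2)=1$ for every record and every $n$, and no iterate of the chain strictly contracts all distances on average. On the other hand, both determinants have modulus $\sqrt{p(1-p)}$, so
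$$A_n(x,y)=\big(2\sqrt{p(1-p)}\big)^n\,\|x\wedge y\|.$$
Lemma~\ref{lem:area} therefore holds with $N=1$ and $\theta=2\sqrt{p(1-p)}<1$. The two facts are compatible because, for large $n$, a record that is typical from $\hat e_1$ is very unlikely from $\hat e_2$. This dependence on the initial state is carried by the weight $\|W_nx\|^2$, and is absorbed by the space $\cQ$.

\end{document}
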